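\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\Ent}{\mathrm{H}}
\newcommand{\Sq}{\mathrm{S}_q}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\ba}{\mathbf{a}}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\renewcommand{\thetheo}{\Alph{theo}}
\newtheorem{corA}[theo]{Corollary}
\newtheorem{defi}{Definition}[section]
\newtheorem{lem}[defi]{Lemma}
\newtheorem{prop}[defi]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[defi]{Remark}

\begin{document}

\begin{center}
\Large\textbf{Unique representation of sums in multiplicative subgroups\\ of growing cardinality}
\end{center}
\begin{center}
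Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip
\noindent\textsc{Abstract.} Let $q$ be a power of a prime $p\equiv 1 \bmod d$, and let $G$ be the group of $d$-th roots of unity modulo $q$. The distribution of the exponential sums indexed by $G$ is governed by the additive relations in $G$. A norm argument controls these relations as long as $d$ is roughly of size $\log q$. We show that for relations of the form $x+y=z+w$ its conclusion remains true for almost all pairs $(x,y)$ up to $d=\exp((\log q)^{1/600})$, with no exceptional modulus. In particular, in this range $|G+G|\sim d^2/2$, and $|G+cG|\sim d^2$ for every unit $c\notin G$. This describes almost all the terms in the product of any two Gaussian periods. The theorem also holds in any finite field generated by $G$, where the exponent $1/600$ cannot be raised above $1/2$.

\tableofcontents

\section{Introduction}

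\subsection{Exponential sums and additive relations: the example of Gaussian periods}

Following Untrau \cite{U}, call $q$ a \emph{$d$-admissible} integer when it is a power of an odd prime $p\equiv1 \bmod d$. For such a modulus, let $G$ be the subgroup of order $d$ of $(\Z/q\Z)^\times$ and consider the Gaussian periods
\[
\Sq(a,d)=\sum_{x\in G}e\Big(\frac{ax}{q}\Big),\qquad e(z)=\exp(2i\pi z).
\]
For fixed $d$, the limiting distribution of these sums was found by Duke, Garcia and Lutz \cite{DGL}. It was extended in \cite{U} to Laurent polynomial phases and to thin sets of parameters. The arithmetic input goes back to Myerson \cite{M}: a short additive relation between elements of $G$ already holds between the corresponding complex roots of unity, provided $q$ is large enough.

The basic example is the equation
\begin{equation}\label{sidon}
x+y=z+w,\qquad x,y,z,w\in G,
\end{equation}
whose solutions are counted by the fourth moment of $\Sq(a,d)$. Two complex numbers of modulus $1$ are determined, up to order, by their sum if it is not zero. A non-zero sum of four terms $\pm\zeta$, with $\zeta^d=1$, has norm at most $4^{\varphi(d)}$. Hence, when $q>4^{\varphi(d)}$, every solution of \eqref{sidon} has $\{z,w\}=\{x,y\}$ or $x+y=0$.

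This exponential dependence on $d$ is the obstacle to letting the subgroup grow. Kowalski and Untrau \cite{KU} obtain a Gaussian limit law for prime $d\to\infty$ under the condition $d=o(\log q/\log\log q)$. The bounds of Do Duc, Leung and Schmidt \cite{DLS} for cyclotomic numbers likewise require $p$ to be exponentially large in $d$. Past that point, relations which are false over $\C$ can hold modulo $q$, and one has to ask how many of them there can be.

\subsection{Sumsets of larger subgroups}

For larger subgroups of $\F_p^\times$, the estimates in the literature come mostly from Stepanov's method. Heath-Brown and Konyagin \cite{HBK} proved that $|G+G|\gg d^{3/2}$ for $d<p^{2/3}$. Shkredov and Vyugin \cite{SV} obtained the exponent $5/3$, up to a logarithm, for even $d\ll p^{1/2}$. Recently Cochrane, Cochrane and Spencer \cite{CCS} extended the exponent $3/2$ to any finite field generated by $G$. In the table of known results in \cite[\S2.1]{CCS}, the only quadratic lower bound requires $d<\log_3p$.

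The aim of this article is to prove the asymptotic formula $|G+G|\sim d^2/2$, for every admissible modulus, in a range where $d$ may be far larger than any power of $\log q$.

\subsection{Statement of the main result}

\begin{defi}
An \emph{admissible pair} $(R,G)$ consists of a finite commutative local ring $R$, with maximal ideal $\mm$, and a subgroup $G$ of $R^\times$ which generates the additive group of $R$ and on which reduction modulo $\mm$ is injective.
\end{defi}

In this situation $G$ is cyclic, and $g-1$ is a unit for every $g\neq1$ in $G$. The first example is $R=\Z/q\Z$ with $q$ a $d$-admissible integer and $G$ of order $d$. The second is a finite field generated by one of its multiplicative subgroups.

\begin{defi}
Let $c\in R^\times$. A pair $(x,y)\in G^2$ is \emph{$c$-ambiguous} if there exists $(z,w)\in G^2$ such that
\[
x+cy=z+cw\qquad\text{and}\qquad z\notin\{x,cy\}.
\]
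\end{defi}

For $d\geqslant3$ we put $\varepsilon_d=(\log\log d)^3/\log d$.

\begin{theo}\label{main}
Let $(R,G)$ be an admissible pair with $|G|=d\geqslant3$, and assume that
\begin{equation}\label{range}
\log|R|\geqslant(\log d)^{600}.
\end{equation}
Then for every $c\in R^\times$, the number of $c$-ambiguous pairs is $O(\varepsilon_dd^2)$. The implied constant is absolute.
\end{theo}

\begin{corA}\label{coro}
Let $q$ be $d$-admissible, with $3\leqslant d\leqslant\exp\big((\log q)^{1/600}\big)$, and let $G$ be the subgroup of order $d$ of $(\Z/q\Z)^\times$. Let $c\in(\Z/q\Z)^\times$. Put $m=2$ if $c\in G$, and $m=1$ otherwise.
\begin{enumerate}
\item[\emph{(a)}] \emph{Sumsets.} We have $|G+cG|=\big(1+O(\varepsilon_d)\big)\,d^2/m$.
\item[\emph{(b)}] \emph{Products of Gaussian periods.} Let $a\in(\Z/q\Z)^\times$. In the expansion
\[
\Sq(a,d)\,\Sq(ac,d)=\sum_{u\in G}\Sq\big(a(1+cu),d\big),
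\]
the orbit $a(1+cu)G$ occurs exactly $m$ times, for all but $O(\varepsilon_dd)$ values of $u$.
\end{enumerate}
\end{corA}

When $q$ is prime, the multiplicities in (b) are the classical cyclotomic numbers. So in \emph{every} row of the table of cyclotomic numbers, almost all the non-zero entries are equal to $m$.

\begin{rem}\label{limits}
One would ultimately like to prove a Gaussian limit law in the range \eqref{range}, and we do not achieve this. Theorem~\ref{main} concerns sums of two terms only. It also gives no bound for the number of representations of the exceptional sums, which is needed for the fourth moment. Section~\ref{secenergy} shows that the expected bound for that moment is false in the generality of Theorem~\ref{main}.
\end{rem}

\subsection{Strategy of the proof of Theorem \ref{main}}\label{secstrategy}

We fix $(R,G)$ and $c$. We may assume that $d$ exceeds a large absolute constant. We use the parameters
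\begin{equation}\label{param}
L=\lceil\log d\rceil,\quad \tau=L^{-8},\quad \gamma=\tau^5=L^{-40},\quad \rho=L^{43},\quad J=L\rho=L^{44},\quad k=L^{132},
\end{equation}
which have not been optimized.

Let $X_{i,n}$, for $-J\leqslant i\leqslant J$ and $1\leqslant n\leqslant k$, be independent and uniform in $G$, and put
\[
T=\sum_{i=-J}^{J}\sum_{n=1}^kc^iX_{i,n}.
\]
The proof studies how much the long sum $T$ reveals about its single term $X_{0,1}$. We write $\pi$ for the law of $T-X_{0,1}$, and $\mu_t$ for the law of $X_{0,1}$ conditional on $T=t$. For $g\in G$ we put
\begin{equation}\label{defDelta}
\Delta(g)=\frac12\sum_{t\in R}|\pi(t-g)-\pi(t-1)|.
\end{equation}
The first step, and the only one which uses \eqref{range}, shows that $T$ distinguishes the possible values of $X_{0,1}$.

\begin{prop}\label{separate}
If \eqref{range} holds, then $\Delta(g)>1/2$ for every $g\in G\setminus\{1\}$.
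\end{prop}

We contradict this when there are many ambiguous pairs. Let $(X,Y)$ be uniform in $G^2$. Given $(X,Y)$, let $(Z,W)$ be uniform among the pairs in $G^2$ such that
\[
X+cY=Z+cW.
\]
Then $(Z,W)$ is also uniform in $G^2$.

\begin{defi}\label{defLambda}
A character $\chi$ of $G$ is \emph{almost conserved} if there is a complex number $\theta_\chi$ of modulus $1$ such that
\[
\E\big|\chi(X)+\theta_\chi\chi(Y)-\chi(Z)-\theta_\chi\chi(W)\big|^2\leqslant\gamma.
\]
We write $\Lambda$ for the set of these characters, and $\Lambda^L$ for the set of products of $L$ of them.
\end{defi}

The set $\Lambda$ contains the trivial character and is stable under inversion. The key estimate says that $T$ carries essentially no information on $X_{0,1}$ at frequencies outside $\Lambda^L$.

\begin{prop}\label{key}
If $\chi\notin\Lambda^L$, then $\E|\widehat\mu_T(\chi)|^2\leqslant d^{-5}$.
\end{prop}

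It follows that $\mu_T$ hardly changes under a multiplicative translation which the characters in $\Lambda$ hardly detect.

\begin{defi}\label{defsmall}
A \emph{small perturbation} is a random element $\xi$ of $G$ such that
\[
\Prob(\xi\neq1)\geqslant1/L\qquad\text{and}\qquad\E|\chi(\xi)-1|^2\leqslant48\tau\quad\text{for all }\chi\in\Lambda.
\]
\end{defi}

\begin{prop}\label{smooth}
If a small perturbation exists, then $\Delta(g)\leqslant1/2$ for some $g\in G\setminus\{1\}$.
\end{prop}

Finally, the sum of two complex numbers of modulus $1$ determines their product, unless it vanishes. So an almost conserved character is usually close to $1$ at $XY/ZW$. This leads to the last step.

\begin{prop}\label{exist}
There is an absolute constant $C$ such that, if at least $C\varepsilon_dd^2$ pairs are $c$-ambiguous, then a small perturbation exists.
\end{prop}

\paragraph{Related ideas.} In coding theory, Kothari and Manohar \cite{KM} and then Alrabiah and Guruswami \cite{AG} showed that a binary linear code of length $d$ which is locally correctable with three queries has dimension at most a power of $\log d$. The principle here is similar: about $d^2$ relations with four terms force a collapse. Their hypothesis asks for a matching of size $\gg d$ among the relations through each point, which the presence of many ambiguous pairs does not directly provide, and our proof is different. Proposition~\ref{key} rests on Hoeffding's decomposition \cite{H} of a symmetric function. Almost conserved characters are analogous to the collision invariants of kinetic theory.

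\paragraph{Structure of the paper.} Proposition~\ref{separate} is proved in Section~\ref{secreduc}, and Propositions~\ref{key} and~\ref{smooth} in Section~\ref{seckey}. Section~\ref{secexist} contains the proof of Proposition~\ref{exist} and the deduction of the main results. Section~\ref{secex} gives two examples which limit possible improvements.

\subsection{Notations}
\begin{itemize}\setlength\itemsep{0em}
\item All implied constants are absolute, and logarithms are natural.
\item $\phi_m$ is the $m$-th cyclotomic polynomial, of degree $\varphi(m)$.
\item For a function $\nu$ on a finite abelian group and a character $\chi$, we put $\widehat\nu(\chi)=\sum_x\nu(x)\chi(x)$ and $\|\nu\|_1=\sum_x|\nu(x)|$.
\item $\Ent$ denotes the Shannon entropy of a random variable or of a probability measure.
\item A subset $D$ of an abelian group is \emph{dissociated} if no non-trivial combination of its elements with coefficients in $\{0,\pm1\}$ is the identity. If $D$ is a maximal dissociated subset of a set $A$, then every element of $A$ is a combination of elements of $D$ with coefficients in $\{0,\pm1\}$.
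\end{itemize}

\section{Reduction to a statement on almost periods}\label{secreduc}

\subsection{Large Fourier coefficients}

We use Chang's lemma \cite{C} twice, in an entropic form (compare \cite{IMR}). We include the short proof.

\begin{lem}\label{chang}
Let $\nu$ be a probability measure on a finite abelian group $A$, and let $\delta>0$. Let $D$ be a dissociated set of characters of $A$ with $|\widehat\nu(\chi)|\geqslant\delta$ for all $\chi\in D$. Then
\[
|D|\leqslant2\delta^{-2}\big(\log|A|-\Ent(\nu)\big).
\]
\end{lem}

\begin{proof}
Choose numbers $\lambda_\chi$ of modulus $1$ such that $F=\sum_{\chi\in D}\operatorname{Re}(\lambda_\chi\chi)$ has mean at least $\delta|D|$ under $\nu$. We apply the inequality $e^{\delta s}\leqslant\cosh\delta+s\sinh\delta$, valid for $|s|\leqslant1$, to each term of $F$, and expand the product. Since $D$ is dissociated, the uniform average of $e^{\delta F}$ is at most $(\cosh\delta)^{|D|}\leqslant e^{\delta^2|D|/2}$. Jensen's inequality now gives
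\[
\delta^2|D|+\Ent(\nu)\leqslant\sum_{\nu(x)>0}\nu(x)\log\frac{e^{\delta F(x)}}{\nu(x)}\leqslant\log|A|+\frac{\delta^2|D|}2.\qedhere
\]
\end{proof}

\subsection{The additive dimension of the subgroup}

For prime fields, lower bounds for the additive dimension of a multiplicative subgroup are known; see Shkredov \cite[Theorem 5]{S}, and the related work of Konyagin \cite{K}. We only need a crude bound, but we need it for all admissible pairs.

\begin{lem}\label{dimension}
Let $v_1,\dots,v_n\in G$, with $n<\varphi(d)$. Suppose that every element of $G$ is an additive combination of the $v_i$ with coefficients in $\{0,\pm1\}$. Then
\[
\log|R|\leqslant n^2(n+2)\log(2n).
\]
\end{lem}

\begin{proof}
The map $\sigma\colon\Z^n\to R$ given by $u\mapsto\sum u_iv_i$ is onto. Let $\mathcal L$ be its kernel. For each $g\in G$, the hypothesis applied to the elements $gv_i$ gives a matrix $M_g$, with entries in $\{0,\pm1\}$, such that $\sigma(M_gu)=g\sigma(u)$ for all $u$. We take $M_1$ to be the identity. We have $M_g\mathcal L\subseteq\mathcal L$ and $\|M_gu\|_1\leqslant n\|u\|_1$.

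Let $E_j\subseteq\Q^n$ be spanned by the vectors $u\in\mathcal L$ with $\|u\|_1\leqslant(2n)^j$. By counting dimensions, $E_j=E_{j+1}$ for some $j$ with $2\leqslant j\leqslant n+2$. Call this space $E$. It is stable under every $M_g$. By Hadamard's inequality, the index $N$ of $E\cap\mathcal L$ in $E\cap\Z^n$ is at most $(2n)^{n(n+2)}$.

The columns of $M_gM_h-M_{gh}$ lie in $\mathcal L$ and have norm at most $n^2+n$, so they lie in $E$. Thus $g\mapsto M_g$ induces a representation of $G$ on $\Q^n/E$. Let $w$ generate $G$, and let $f$ be the minimal polynomial of $M_w$ on this quotient (so $f=1$ if the quotient is zero). It divides $X^d-1$ and has degree less than $\varphi(d)$. Hence it is a product of polynomials $\phi_m$ with $m\mid d$ and $m<d$. Each $\phi_m(w)$ divides the unit $w^m-1$, so $f(w)$ is a unit of $R$.

Now $f(M_w)\Z^n\subseteq E\cap\Z^n$, and therefore $Nf(M_w)\Z^n\subseteq\mathcal L$. Applying $\sigma$ gives $Nf(w)R=0$, so that $NR=0$. Since the additive group of $R$ has $n$ generators, $|R|\leqslant N^n$.
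\end{proof}

\subsection{Proof of Proposition \ref{separate}}

Suppose that $\Delta(g)\leqslant1/2$ for some $g\neq1$. The measure $\pi$ is invariant under multiplication by $G$. Hence, for every $h\in(g-1)G$,
\begin{equation}\label{affinity}
\sum_t\sqrt{\pi(t)\pi(t+h)}\geqslant\sum_t\min\big(\pi(t),\pi(t+h)\big)=1-\Delta(g)\geqslant\frac12.
\end{equation}
On the group of additive characters $\psi$ of $R$, consider the probability measure
\[
\nu(\psi)=\frac1{|R|}\Big|\sum_t\sqrt{\pi(t)}\,\psi(t)\Big|^2.
\]
Its Fourier coefficient at $h\in R$ is the left-hand side of \eqref{affinity}. The support of $\pi$ has at most $d^{(2J+1)k}$ elements, so $\nu(\psi)\leqslant d^{(2J+1)k}/|R|$ by the Cauchy--Schwarz inequality. Therefore
\[
\log|R|-\Ent(\nu)\leqslant(2J+1)k\log d\leqslant3L^{177}.
\]
By Lemma~\ref{chang}, a dissociated subset of $(g-1)G$ has at most $24L^{177}$ elements. The same holds for additively dissociated subsets of $G$, because $g-1$ is a unit. As $d$ is large, $24L^{177}<\varphi(d)$. Lemma~\ref{dimension}, applied to a maximal dissociated subset, gives $\log|R|\ll L^{532}$. This contradicts \eqref{range}.\qed

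\section{The law of one term given the sum}\label{seckey}

\subsection{Characters which are not almost conserved}

In this subsection and the next, $\|\cdot\|$ is the $L^2$ norm of a random variable. For a character $\psi$ of $G$, put
\[
P_\psi=\psi(X)-\psi(Z),\qquad P'_\psi=\psi(Y)-\psi(W).
\]

\begin{lem}\label{contract}
Let $\psi\notin\Lambda$. If $\|P_\psi\|\geqslant\|P'_\psi\|$, then for all $a,b\in\C$,
\[
|a|\leqslant(1-\gamma/8)|b|+2\gamma^{-1/2}\|aP_\psi+bP'_\psi\|.
\]
Otherwise the same holds with $|a|$ and $|b|$ exchanged.
\end{lem}

\begin{proof}
The two cases are symmetric, so we treat the first, dropping the index $\psi$. We have $\|P+\theta P'\|^2>\gamma$ for every $\theta$ of modulus $1$. Minimizing over $\theta$ gives
\[
\|P\|^2+\|P'\|^2-2|\langle P,P'\rangle|>\gamma.
\]
It follows that $\|P\|^2\geqslant\gamma/2$. Since $\|P\|\leqslant2$, it also follows that
\[
|\langle P,P'\rangle|\leqslant\|P\|^2-\gamma/2\leqslant(1-\gamma/8)\|P\|^2.
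\]
It remains to take the inner product of $aP+bP'$ with $P$ and to divide by $\|P\|^2$.
\end{proof}

\subsection{Proof of the key estimate: Proposition \ref{key}}

Let $\chi\notin\Lambda^L$ and put $f=\widehat\mu_T(\chi)=\E\big(\chi(X_{0,1})\mid T\big)$. This is a function of $T$, bounded by $1$, which we regard as a function of all the variables $X_{i,n}$. We will show that any Fourier mass of $f$ on characters involving $j$ variables forces mass on characters involving $j+1$ variables.

\medskip\noindent\emph{Step 1: Fourier coefficients.}
A \emph{list of length $j$} is a sequence $\ba=\big((i_1,\chi_1),\dots,(i_j,\chi_j)\big)$, where $|i_n|\leqslant J$ and the $\chi_n$ are non-trivial characters of $G$. For $j\leqslant k$, put
\[
F(\ba)=\E\Big(f\prod_{n=1}^j\overline{\chi_n}(X_{i_n,n})\Big).
\]
For each $i$, the function $f$ is symmetric in $X_{i,1},\dots,X_{i,k}$. So the value of $F(\ba)$ does not change if the second indices $1,\dots,j$ are replaced by any $j$ distinct indices. In particular it does not depend on the order of the list. Using all increasing sequences of second indices, Bessel's inequality gives
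\begin{equation}\label{bessel}
\binom kj\sum_{\ba\text{ of length }j}|F(\ba)|^2\leqslant\E|f|^2\leqslant1.
\end{equation}
For $1\leqslant j\leqslant L$, let $A_j$ be the sum of $|F(\ba)|^2$ over the lists of length $j$ such that
\[
\chi_1\cdots\chi_j=\chi\qquad\text{and}\qquad|i_1|,\dots,|i_j|\leqslant(j-1)\rho.
\]
The definition of $f$ and the bound \eqref{bessel} give
\begin{equation}\label{ends}
A_1=\big|\E\big(f\,\overline\chi(X_{0,1})\big)\big|^2=\big(\E|f|^2\big)^2,\qquad A_L\leqslant(L/k)^L=L^{-131L}.
\end{equation}

\medskip\noindent\emph{Step 2: splitting one character into two.}
Let $1\leqslant j<L$. Fix a list $\ba'=\big((i_n,\chi_n)\big)_{n<j}$ and a character $\psi\notin\Lambda$. Put
\[
a_i=F\big(\ba',(i,\psi)\big),\qquad
r_i=\Bigg(\sum_{\substack{\alpha\beta=\psi\\ \alpha,\beta\neq1}}\big|F\big(\ba',(i,\alpha),(i+1,\beta)\big)\big|^2\Bigg)^{1/2}.
\]
We claim that for $-J\leqslant i<J$,
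\begin{equation}\label{split}
\|a_iP_\psi+a_{i+1}P'_\psi\|\leqslant2r_i.
\end{equation}
Given $x,y,g\in G$, substitute $gx$ for $X_{i,j}$ and $gy$ for $X_{i+1,j+1}$ in $f$. Multiply by $\overline\psi(g)\prod_{n<j}\overline{\chi_n}(X_{i_n,n})$, and average over $g$ and over all the remaining variables. Call the result $\Phi(x,y)$. The two substituted variables contribute $c^ig(x+cy)$ to $T$. So $\Phi(x,y)$ depends only on $x+cy$, and $\Phi(X,Y)=\Phi(Z,W)$.

The average over $g$ retains exactly the frequencies $\alpha(x)\beta(y)$ with $\alpha\beta=\psi$. Thus
\[
\Phi(x,y)=a_i\psi(x)+a_{i+1}\psi(y)+\Phi_0(x,y),
\]
where $\Phi_0$ has mean square $r_i^2$ on $G^2$. Consequently $a_iP_\psi+a_{i+1}P'_\psi=\Phi_0(Z,W)-\Phi_0(X,Y)$. Both pairs are uniform in $G^2$, and \eqref{split} follows.

Now let $|i|\leqslant(j-1)\rho$. We combine \eqref{split} with Lemma~\ref{contract} and iterate $\rho$ times, moving up from $i$ if $\|P_\psi\|\geqslant\|P'_\psi\|$ and down otherwise. All the $a_i$ have modulus at most $1$, and $\gamma\rho=L^3$. We obtain
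\[
|a_i|\leqslant e^{-L^3/8}+4\gamma^{-1/2}\sum_{-j\rho\leqslant l<j\rho}r_l.
\]
With $N=2J+1$, this gives
\begin{equation}\label{onecoef}
|a_i|^2\leqslant2e^{-L^3/4}+32N\gamma^{-1}\sum_{-j\rho\leqslant l<j\rho}r_l^2.
\end{equation}

\medskip\noindent\emph{Step 3: iteration.}
Since $\chi\notin\Lambda^L$, every list counted in $A_j$ contains a character outside $\Lambda$. At the cost of a factor $j$ we may assume that it is the last one. We sum \eqref{onecoef} over the relevant $\ba'$, $\psi$ and $i$. There are at most $(Nd)^L$ lists, and at most $N$ values of $i$. The lists $\big(\ba',(l,\alpha),(l+1,\beta)\big)$ which occur on the right are distinct, and are all counted in $A_{j+1}$. Hence
\[
A_j\leqslant2L(Nd)^Le^{-L^3/4}+32LN^2\gamma^{-1}A_{j+1}\leqslant e^{-L^3/5}+L^{130}A_{j+1}.
\]
Together with \eqref{ends}, this yields
\[
\big(\E|f|^2\big)^2=A_1\leqslant L^{130L}\big(L^{-131L}+Le^{-L^3/5}\big)\leqslant2L^{-L}\leqslant d^{-10}.\eqno\qed
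\]

\subsection{Proof of Proposition \ref{smooth}}

Proposition~\ref{key} is an $L^2$ statement, whereas $\Delta$ is an $\ell^1$ distance. To pass from one to the other without losing a power of $d$, we use A.~A.~Markov's inequality \cite[\S5.1]{BE}: a real polynomial $Q$ of degree at most $L$ satisfies $|Q'(0)|\leqslant2L^2\eta\max_{[0,1/\eta]}|Q|$ for every $\eta>0$.

Let $\xi$ be a small perturbation, independent of $T$. Replacing it by $\xi^{\pm1}$ with a random sign, we may assume that $\xi$ and $\xi^{-1}$ have the same law. Define an operator on functions on $G$ by
\[
(Bu)(x)=u(x)-\E\,u(\xi x).
\]
For $s\geqslant0$, the operator $e^{-sB}$ is an average of translations, so it does not increase the $\ell^1$ norm. A character $\chi$ is an eigenfunction of $B$ with eigenvalue $b_\chi=\frac12\E|\chi(\xi)-1|^2$. By the triangle inequality in $L^2$,
\[
0\leqslant b_\chi\leqslant\eta:=24L^2\tau=24L^{-6}\qquad(\chi\in\Lambda^L).
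\]

\medskip\noindent\emph{Step 1: a bound for $\|B\mu_t\|_1$.}
Write $\mu_t=\mu'_t+\mu''_t$, where $\mu'_t$ is the orthogonal projection of $\mu_t$ on the span of $\Lambda^L$. Both parts are real. Put $R_t=\|\mu''_t\|_1$. The Cauchy--Schwarz inequality, Parseval's identity and Proposition~\ref{key} give
\[
\E R_T\leqslant\Big(\sum_{\chi\notin\Lambda^L}\E|\widehat\mu_T(\chi)|^2\Big)^{1/2}\leqslant d^{-2}.
\]
Fix $t$, let $\epsilon(x)$ be the sign of $(B\mu'_t)(x)$, and consider the real function
\[
h(s)=\sum_{x\in G}\epsilon(x)\,(e^{-sB}\mu'_t)(x)=\sum_{\chi\in\Lambda^L}h_\chi e^{-sb_\chi}.
\]
Here $|h_\chi|\leqslant1$. We have $h'(0)=-\|B\mu'_t\|_1$, and $|h(s)|\leqslant1+R_t$ for $s\geqslant0$. On $[0,1/\eta]$, the function $h$ differs from its Taylor polynomial of degree $L$ at $0$ by at most $d/(L+1)!\leqslant1$. Markov's inequality, applied to that polynomial, gives $\|B\mu'_t\|_1\leqslant2L^2\eta(2+R_t)$. Since $\|B\mu''_t\|_1\leqslant2R_t$, we conclude that
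\begin{equation}\label{Bmu}
\E\|B\mu_T\|_1\ll L^{-4}.
\end{equation}

\medskip\noindent\emph{Step 2: from $B$ to single translations.}
For $a,b>0$ we have $(a-b)^2\leqslant(a+b)(a-b)\log(a/b)$. Take $a=\mu_t(gx)+1/d$ and $b=\mu_t(x)+1/d$, so that $\sum_x(a+b)=4$. Put $v=\log(1+d\mu_t)$. The Cauchy--Schwarz inequality gives
\[
\Big(\sum_x|\mu_t(gx)-\mu_t(x)|\Big)^2\leqslant4\sum_x\big(\mu_t(gx)-\mu_t(x)\big)\big(v(gx)-v(x)\big).
\]
For $g=\xi$, the mean of the right-hand side is
\[
8\sum_xv(x)(B\mu_t)(x)\leqslant8\log(d+1)\,\|B\mu_t\|_1.
\]
Averaging over $t=T$ and using \eqref{Bmu}, we obtain
\[
\E\sum_x|\mu_T(\xi x)-\mu_T(x)|\ll L^{-3/2}.
\]
On the other hand, $\Prob(T=t)\,\mu_t(x)=\pi(t-x)/d$. By the invariance of $\pi$ under $G$, we have for every fixed $g$
\[
\E\sum_x|\mu_T(gx)-\mu_T(x)|=\frac1d\sum_x\sum_t|\pi(t-gx)-\pi(t-x)|=2\Delta(g).
\]
Thus $\E\Delta(\xi)\ll L^{-3/2}$. If $\Delta(g)$ were greater than $1/2$ for all $g\neq1$, we would have $\E\Delta(\xi)\geqslant1/(2L)$, which is impossible for large $d$.\qed

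\section{Construction of a small perturbation}\label{secexist}

In this section we write
\[
U=Y/X,\qquad V=XY/(ZW),
\]
and we let $\mathcal N$ be the event $Z\notin\{X,cY\}$.

\subsection{Almost conserved characters and the product}

\begin{lem}\label{product}
\begin{enumerate}
\item[\emph{(a)}] If $\chi\in\Lambda$ has order greater than $1/\tau$, then $\E|\chi(V)-1|^2\leqslant12\tau$.
\item[\emph{(b)}] Let $\omega$ be the family of the values $\chi(V)$, for $\chi\in\Lambda$ of order at most $1/\tau$. Then $\Ent(\omega)\ll(\log L)^2$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\chi\in\Lambda$ have order $n$. Put
\[
a=\chi(X),\quad b=\theta_\chi\chi(Y),\quad a'=\chi(Z),\quad b'=\theta_\chi\chi(W),\quad s=a+b,\quad s'=a'+b',
\]
so that $\E|s-s'|^2\leqslant\gamma$. Since $s=ab\,\overline s$ and $s'=a'b'\,\overline{s'}$, we have
\[
(ab-a'b')\overline s=(s-s')-a'b'\,\overline{(s-s')}.
\]
Therefore
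\begin{equation}\label{sumprod}
|\chi(V)-1|\,|s|\leqslant2|s-s'|.
\end{equation}
Moreover $|s|=|1+\theta_\chi\chi(U)|$, and $\theta_\chi\chi(U)$ is uniform on $n$ equally spaced points of the unit circle. The points $\zeta$ of the circle with $|1+\zeta|<\tau$ form an arc of normalized length at most $\tau/2$. Hence
\begin{equation}\label{arc}
\Prob(|s|<\tau)\leqslant\frac\tau2+\frac1n.
\end{equation}

If $n>1/\tau$, then \eqref{sumprod} and \eqref{arc} give $\E|\chi(V)-1|^2\leqslant8\tau+4\gamma/\tau^2\leqslant12\tau$. This proves (a).

Let $2\leqslant n\leqslant1/\tau$. If $\chi(V)\neq1$, then $|\chi(V)-1|\geqslant4/n\geqslant4\tau$. By \eqref{sumprod}, either $|s|<\tau$ or $|s-s'|\geqslant2\tau^2$. Therefore
\[
\Prob(\chi(V)\neq1)\leqslant\frac\tau2+\frac1n+\frac\gamma{4\tau^4}\leqslant\frac2n.
\]
As $\chi(V)$ takes at most $n$ values, this implies $\Ent(\chi(V))\ll(\log n)/n$. Since $G$ is cyclic, all its characters of order $n$ are powers of any one of them. So $\omega$ is determined by at most one character of $\Lambda$ of each order, and
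\[
\Ent(\omega)\ll\sum_{n\leqslant1/\tau}\frac{\log n}n\ll(\log L)^2.\qedhere
\]
\end{proof}

\begin{lem}\label{determine}
On the event $\mathcal N$, the variable $U$ is a function of $(V,Z/X)$, and also a function of $(V,W/X)$.
\end{lem}

\begin{proof}
Put $z=Z/X$ and $w=W/X$. The equations $1+cU=z+cw$ and $zw=U/V$ give
\[
cU\big(1-(Vz)^{-1}\big)=z-1,\qquad U\big(c-(Vw)^{-1}\big)=cw-1.
\]
So it is enough to check that $z-1$ and $cw-1$ are units on $\mathcal N$. The first is a unit because $z\neq1$.

Suppose that $cw\equiv1\bmod\mm$. Then $z\equiv cU\equiv U/w\bmod\mm$, and so $U=zw$, since $G$ injects modulo $\mm$. The equation $1+cU=z+cw$ becomes $(cw-1)(z-1)=0$. Hence $cw=1$ and $z=cU$. This means that $Z=cY$, which is excluded on $\mathcal N$.
\end{proof}

\subsection{Proof of Proposition \ref{exist}}

For given $(x,y)$, at most two solutions $(z,w)$ of $z+cw=x+cy$ have $z\in\{x,cy\}$. The hypothesis therefore implies that
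\begin{equation}\label{kappa}
\kappa:=\Prob(\mathcal N)\geqslant C\varepsilon_d/3\gg C(\log L)^3/L.
\end{equation}
Let $V'$ be a copy of $V$ which, conditionally on $\omega$, is independent of $V$ and has the same law.

\medskip\noindent\emph{First case: $\Prob(V\neq V')\geqslant1/L$.}
We take $\xi=V/V'$. If $\chi\in\Lambda$ has order at most $1/\tau$, then $\chi(\xi)=1$. For any other $\chi\in\Lambda$, we use $|\chi(\xi)-1|\leqslant|\chi(V)-1|+|\chi(V')-1|$ and Lemma~\ref{product}\,(a) to get $\E|\chi(\xi)-1|^2\leqslant48\tau$. So $\xi$ is a small perturbation.

\medskip\noindent\emph{Second case: $\Prob(V\neq V')<1/L$.}
We show that $\Lambda$ is then generated by few characters. Fano's inequality gives
\[
\Ent(V\mid\omega)=\Ent(V\mid\omega,V')\leqslant\log2+\frac{\log d}L\leqslant2.
\]
By Lemma~\ref{product}\,(b), it follows that $\Ent(V)\ll(\log L)^2$. The law of $V$ conditional on $\mathcal N$ has entropy at most $\Ent(V)/\kappa$.

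Let $\nu_1,\nu_2,\nu_3$ be the laws of $U$, $Z/X$ and $W/X$ conditional on $\mathcal N$. Since $U$ is uniform, $\nu_1$ is bounded by $1/(\kappa d)$, so $\Ent(\nu_1)\geqslant\log d-\log(1/\kappa)$. By Lemma~\ref{determine}, both $\Ent(\nu_2)$ and $\Ent(\nu_3)$ are at least $\Ent(\nu_1)-\Ent(V)/\kappa$. Thus
\begin{equation}\label{deficit}
\log d-\Ent(\nu_i)\ll\kappa^{-1}(\log L)^2\qquad(i=1,2,3).
\end{equation}

Let $\chi\in\Lambda$. We divide the expression inside the modulus in Definition~\ref{defLambda} by $\chi(X)$, and take its mean conditional on $\mathcal N$. This gives
\[
\big|1+\theta_\chi\widehat\nu_1(\chi)-\widehat\nu_2(\chi)-\theta_\chi\widehat\nu_3(\chi)\big|\leqslant(\gamma/\kappa)^{1/2}\leqslant1/4.
\]
So $\Lambda$ is covered by the three sets $\{\chi:|\widehat\nu_i(\chi)|\geqslant1/4\}$. Choose a maximal dissociated subset in each, and let $D$ be their union. Every element of $\Lambda$ is a product of elements of $D$ with exponents in $\{0,\pm1\}$. By Lemma~\ref{chang}, \eqref{deficit} and \eqref{kappa},
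\[
|D|\ll\kappa^{-1}(\log L)^2\ll\frac L{C\log L}.
\]
If $C$ is large enough, then $L^{6|D|}<d$, and in particular $|D|\leqslant L$.

Cut the unit circle into $L^6$ equal arcs. By the pigeonhole principle, there are two distinct elements of $G$ which each character of $D$ maps into a common arc. Their quotient $g\neq1$ satisfies $|\chi(g)-1|\leqslant7L^{-6}$ for $\chi\in D$. Hence $|\chi(g)-1|\leqslant7L^{-5}$ for all $\chi\in\Lambda$. Since $49L^{-10}\leqslant48\tau$, the constant $\xi=g$ is a small perturbation.\qed

\paragraph{Conclusion of the proof of Theorem \ref{main}.} Suppose that at least $C\varepsilon_dd^2$ pairs are $c$-ambiguous. Proposition~\ref{exist} provides a small perturbation. Proposition~\ref{smooth} then provides $g\neq1$ with $\Delta(g)\leqslant1/2$, in contradiction with Proposition~\ref{separate}.\qed

\subsection{Proof of Corollary \ref{coro}}

Let $x+cy=z+cw$. If $z=x$, then $w=y$. If $z=cy$, then $c\in G$ and $w=x/c$. So if $(x,y)$ is not $c$-ambiguous and $x\neq cy$, the element $x+cy$ has exactly $m$ representations. By Theorem~\ref{main}, this covers all but $O(\varepsilon_dd^2)$ pairs, which proves (a).

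Whether $(x,y)$ is $c$-ambiguous depends only on $u=y/x$. So $1+cu$ has exactly $m$ representations $z+cw$, for all but $O(\varepsilon_dd)$ values of $u$. It is a unit for all but at most one $u$. When it is a unit, the map $(z,w)\mapsto w/z$ is a bijection from its representations onto the set of $u'\in G$ such that $(1+cu')G=(1+cu)G$. This proves (b).\qed

\section{Examples}\label{secex}

\subsection{The shape of the condition \eqref{range}}

The following group is a special case of one considered in \cite[\S1]{CCS}. Let
\[
G=\F_{2^n}^\times\cdot\F_{2^{n+1}}^\times\subset R=\F_{2^{n(n+1)}}.
\]
The product is direct, so $d=(2^n-1)(2^{n+1}-1)$, and $G$ generates $R$. For $a\neq a'$ in $\F_{2^n}^\times$ and $b\neq b'$ in $\F_{2^{n+1}}^\times$, we have
\[
ab+a'b'=(a+a')b+a'(b+b'),
\]
and $(a+a')b\notin\{ab,a'b'\}$. Thus almost all pairs are $1$-ambiguous, although $\log|R|\gg(\log d)^2$. For admissible pairs in general, the threshold for $\log|R|$ therefore lies between two fixed powers of $\log d$: the exponent $600$ in \eqref{range} cannot be replaced by any number less than $2$. This example says nothing about prime fields, where we expect a much wider range.

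\subsection{The fourth moment}\label{secenergy}

Let $Q=2^{2n+1}$. In an algebraic closure of $\F_2$, let $G$ be generated by $\F_Q^\times$ and a root of unity of order $3^n$, and let $R=\F_2(G)$. Then $d=3^n(Q-1)$. The degree of $R$ is at least the order of $2$ modulo $3^n$, which is $2\cdot3^{n-1}$. So \eqref{range} holds for large $n$, and $|G+G|\sim d^2/2$ by Theorem~\ref{main}.

However, each of the $3^n$ cosets of $\F_Q^\times$ in $G$ contains at least $(Q-1)^4/Q$ solutions of \eqref{sidon}. The total number of solutions is therefore $\gg(4/3)^nd^2$. Any proof that the fourth moment of $\Sq(a,d)$ is $O(d^2)$ in the range of Corollary~\ref{coro} must thus use a property of $\Z/q\Z$ which general admissible pairs lack.

\end{document}
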